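\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Ordinary Calabi-Yau-3 Crystals by Gauss Elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stienstra proved that ordinary Calabi-Yau-3 crystals in characteristic $p>3$
have integral canonical coordinates and a prepotential $Z$ for which
$p^{-3}\vf(Z)-Z$ is integral. We give a short proof of his structure and
integrality theorems, starting from the definitions. One Gauss elimination,
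applied to the matrix of flat sections, produces the period matrix, the
integral basis and the slope filtration together. The properties of the
prepotential follow from writing it as a single symplectic pairing.
\end{abstract}

\maketitle

\section*{Introduction}

Near a point of maximal unipotent monodromy, the periods of a family of complex
Calabi-Yau threefolds are encoded in canonical coordinates $q_1,\ldots,q_h$ and
a prepotential $Z$, for which Mirror Symmetry predicts strong integrality
properties. Stienstra \cite{S} found the same picture for ordinary CY3 crystals
in characteristic $p>3$. His main result is formed by Theorems 2.2 and 2.4 of
\cite{S}, which rest on the general Theorem 1.8 there. It describes the
connection and all Frobenius operators of such a crystal over
$A=W[[t_1,\ldots,t_n]]$ by one unipotent matrix $T$. When the Kodaira-Spencer
map is bijective, it extracts the $q_a$ and $Z$ from $T$ and shows that
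$$
A=W[[q_1-1,\ldots,q_h-1]]\,,\qquad p^{-3}\vf(Z)-Z\in A\,,
$$
where $\vf$ is the lift of Frobenius with $\vf(q_a)=q_a^p$. We reprove all three
theorems at full strength, as Theorems \ref{thmstructure}, \ref{thmcy3} and
\ref{thmintegral} below.

The proof in \cite{S} goes from an integral basis to a flat one. It takes from
Deligne and Illusie the triviality of unit $F$-crystals over $A$, the existence
of the slope filtration, and the fact that this filtration is opposite to the
Hodge filtration (\cite{D} 1.2.2, 1.3.2, 1.3.6). It then builds $T$ by iterated
integration, chooses the constants by an infinite matrix product, and verifies
the formula for Frobenius through a differential equation.

In Section \ref{secgeneral} we go in the other direction, and need none of these
steps. Flat sections are given by Taylor's formula, and Frobenius is
diagonalized on them by looking only at the fibre $t=0$. Gauss elimination on
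the matrix $X$ of a flat eigenbasis gives $XT=B$, with $T$ upper unitriangular
and $B$ lower triangular. The formulas for the connection and for Frobenius are
then just a change of basis, and what remains is to see that $B$ has no
denominators. The reason is that
$$
B\ \textit{ is the lower triangular factor of }\ L\cdot P\sigma(B)P^{-1},
$$
where $L$ is integral, $P=\mathrm{diag}(p^i)$ and $\sigma(t)=t^p$. Conjugation by
$P$ puts no denominators into a \emph{lower} triangular matrix. So integrality
of $B$ to order $d$ in $t$ implies integrality to order $pd$.

In Section \ref{seccy3} we split the generator $\om$ of $\Fil^3$ into its part
$\om_+$ of slopes $2,3$ and its part $\om_-$ of slopes $0,1$, and put
$Z=\la\om_+,\om_-\ra$. The canonical Frobenius multiplies $\om_+$ by $p^3$. This
gives the integrality of $p^{-3}\vf(Z)-Z$ in one line, without computing the
matrix of Frobenius.

Several ingredients are old. Lemma \ref{lemflat} is classical (cf. \cite{K1}
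\S3, \cite{K2} 1.6.1), and so is the Dieudonn\'e-Dwork lemma, which we apply to
the $q_a$ as in \cite{D,S}. We include proofs of both. The normalization of the
pairing on flat sections is taken from \cite{S}. Our formula for $Z$ is, up to a
constant factor, the formula $\frac12X^IF_I$ of special geometry \cite{BG,St}.
Factorizing a fundamental solution is a familiar way to find normalized frames
in complex Mirror Symmetry \cite{G}. The closest precursors of the argument for
$B$ are Dwork's fixed point equation for the unit root subcrystal (\cite{K1}
\S4) and the induction from order $d$ to order $pd$ which Beukers and Vlasenko
apply to scalar linear equations (\cite{BV} \S2). The contribution here is to
run this induction on the whole Gauss factor at once, and to let Frobenius act
directly on the pairing which defines $Z$.

Among later treatments, Yu \cite{Y} extends the method of \cite{D} to crystals
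with logarithmic poles. The papers \cite{KSV,V,SV,BV} study integrality at a
point of maximal unipotent monodromy; \cite{SV} also computes Frobenius from a
flat basis, using the monodromy filtration. Geometric constructions of canonical
coordinates, for varieties rather than abstract crystals, are given in
\cite{AZ,BT}.

\section{Ordinary Hodge $F$-crystals and Gauss elimination}\label{secgeneral}

We first recall the definitions of \cite{D,S}. As in the three theorems of
\cite{S}, the base field $k$ is algebraically closed of characteristic $p$; we
omit the bars used there. Let $W$ be its ring of Witt vectors, with Frobenius
$\sigma$, and put
$$
K=W[1/p]\,,\qquad A=W[[t_1,\ldots,t_n]]\,,\qquad A_0=A/pA .
$$
A \emph{lift of Frobenius} is a ring endomorphism $\psi$ of $A$ which extends
$\sigma$ and satisfies $\psi(a)\equiv a^p\bmod p$. The lift with
$t_j\mapsto t_j^p$ is again called $\sigma$.

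An \emph{$F$-crystal} is a finite free $A$-module $H$ with an integrable
connection $\nabla$, whose components $D_j=\nabla_{\partial/\partial t_j}$ are
$p$-adically topologically nilpotent, and with a $\psi$-linear map
$F_\psi:H\to H$ for every lift $\psi$ (written $F(\psi)\psi^*$ in \cite{S}). The
image of $F_\psi$ must span $H[1/p]$, and for all lifts $\psi,\psi'$ one
requires, in multi-index notation,
\begin{equation}\label{eq:axioms}
\nabla F_\psi=(\psi\otimes F_\psi)\nabla\,,\qquad
F_\psi=\sum_\nu\frac{(\psi(t)-\psi'(t))^\nu}{\nu!}\,F_{\psi'}D^\nu .
\end{equation}
We write $F=F_\sigma$. The module $H_0=H/pH$ has two filtrations:
\begin{align*}
\Fil_iH_0&=\text{image of }\{y\in H\mid p^iy\in A\cdot FH\},\\
\Fil^iH_0&=\text{image of }\{y\in H\mid Fy\in p^iH\}.
\end{align*}

\begin{definition}
The $F$-crystal $H$ has \emph{level $\leq N$} if $\Fil_NH_0=H_0$ and
$\Fil^{N+1}H_0=0$. It is \emph{ordinary} if the quotients
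$\Fil_iH_0/\Fil_{i-1}H_0$ are free and $H_0=\Fil_iH_0\oplus\Fil^{i+1}H_0$ for all
$i$. The $i$-th graded pieces of the two filtrations then have the same rank,
the \emph{Hodge number} $h^i$. A \emph{Hodge $F$-crystal} carries in addition a
decreasing filtration by free submodules $\Fil^iH$ with
$\Fil^iH\otimes A_0=\Fil^iH_0$ and $D_j\Fil^iH\subset\Fil^{i-1}H$. It is
\emph{divisible} if, for some lift $\psi$, one has $F_\psi\Fil^iH\subset p^iH$
for all $i$.
\end{definition}

\emph{In this section $H$ is a divisible ordinary Hodge $F$-crystal of level
$\leq N<p$.} Divisibility then holds for every lift, by (\ref{eq:axioms}) and the
estimate $\mathrm{ord}_p(p^{|\nu|}/\nu!)\geq\min(|\nu|,p-1)$.

A \emph{slope filtration} is an increasing filtration by sub-$F$-crystals $U_i$
which lift $\Fil_iH_0$, such that $U_i/U_{i-1}$ is free and $F$ acts on it by
$p^i$ times an invertible matrix. There is at most one, since a comparison of
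$p$-adic valuations shows that no nonzero map between pieces of different slopes
commutes with $F$. Its existence will come out of the proof.

Bases are written as rows $x=(x_0,\ldots,x_N)$, where the block $x_i$ consists of
$h^i$ vectors. Matrices are cut into blocks accordingly, and the words
\emph{triangular}, \emph{unitriangular} and \emph{leading minor} refer to these
blocks. Put $P=\mathrm{diag}(p^iI_{h^i})$. A basis $x$ of $H$ is \emph{adapted} if
$x_i,\ldots,x_N$ span $\Fil^iH$ for every $i$. Adapted bases exist by Nakayama's
lemma, because the $\Fil^iH_0$ are direct summands.

A general lift $\psi$ does not act on $K[[t]]$, so we use the $p$-adically
complete ring
$$
R=\Bigl\{\sum_\nu a_\nu\frac{t^\nu}{\nu!}\Bigm| a_\nu\in W,\ a_\nu\to0\Bigr\},
\qquad A\subset R\subset K[[t]] .
$$
If $f\in R$ and $f(0)\in pW$, then $f^p\in pR$. Hence $R$ is local. Also
$\psi(t_j)\in pR$, so $\psi$ extends to $R$ by substitution. The operators
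$\nabla$ and $F_\psi$ extend to $H_R=H\otimes_AR$. So do the identities between
them, as $K[t]$ is $p$-adically dense in $R[1/p]$.

\begin{lemma}\label{lemflat}
\textup{(a)} If $x$ is an adapted basis, then $Fx=xLP$ with $L$ invertible over
$A$, and $\Fil_iH_0$ is spanned by the blocks $0,\ldots,i$ of $xL$.

\textup{(b)} The module $H_R$ has a basis $\ep$ such that
\begin{equation}\label{eq:flat}
\nabla\ep=0\,,\qquad F_\psi\ep=\ep P\quad\text{for every lift }\psi .
\end{equation}
\end{lemma}

\begin{proof}
(a) Divisibility says that $L$ has entries in $A$. By the definition of
$\Fil_iH_0$, the elementary divisors of $LP$ over the discrete valuation ring
$A_{(p)}$ are the $p^i$, with multiplicities $h^i$. So the prime element $p$ does
not divide $\det L$. Being a unit of $A[1/p]$, this determinant is a unit of $A$.
Thus $xL$ is a basis of $H$ and $xLP$ is a basis of $A\cdot FH$, which gives the
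description of $\Fil_iH_0$.

(b) On the fibre $M=H/(t)H$ the map $F$ has matrix $L(0)P$. The two filtrations
of $M/pM$ are therefore again spanned by blocks of $xL(0)$ and of $x$. So $M$ is
an ordinary $F$-crystal with $n=0$.

Fitting's lemma gives $M=M'\oplus M''$, with $F$ bijective on $M'$ and
topologically nilpotent on $M''$. A bijective $\sigma$-linear endomorphism of a
finite free $W$-module, such as $F$ on $M'$, has a basis of fixed vectors.
(Modulo $p$ this is Lang's theorem \cite{L}, and one lifts by solving equations
$c^p-c=a$ in $k$.) Ordinariness at $i=0$ says that the kernel and the image of
$F$ on $M/pM$ are complementary, so $FM''\subset pM''$. The two filtrations
respect direct sums, and division of $F$ by $p$ shifts both by one. Hence
$(M'',F/p)$ is ordinary of level $\leq N-1$. By induction on $N$, the matrix of
$F$ in a suitable basis of $M$ is diagonal, with nondecreasing powers of $p$ as
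entries. It has the same elementary divisors as $L(0)P$, so it equals $P$.

Lift this basis to a basis $v$ of $H$ and put
$$
\ep=\sum_\nu\frac{(-t)^\nu}{\nu!}\,D^\nu v .
$$
The sum converges to a basis of $H_R$, and differentiating it gives
$\nabla\ep=0$. The sections $F\ep$ and $\ep P$ are flat and agree at $t=0$, so
they are equal. Finally $F_\psi\ep=F\ep$ by (\ref{eq:axioms}).
\end{proof}

We use Gauss elimination in the following form. Over any commutative ring, a
matrix whose leading minors are units is uniquely the product of an invertible
lower triangular matrix, its \emph{lower factor}, and an upper unitriangular
matrix. The lower factor has the same leading minors.

\begin{theorem}\label{thmstructure}
\textup{(\cite{S} Theorem 1.8)}
Let $\ep$ be any basis of $H_R$ satisfying \textup{(\ref{eq:flat})}. There is an
upper unitriangular matrix $T=(\tau_{ij})$ over $R$ such that $e=\ep T$ is an
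adapted $A$-basis of $H$. The block $\tau_{ij}(0)$ has entries in $p^{j-i}W$, and
\begin{equation}\label{eq:matrices}
\nabla e=e\,T^{-1}dT\,,\qquad
F_\psi e=e\,T^{-1}P\,\psi(T)\quad\text{for every lift }\psi .
\end{equation}
The spans $U_i$ of $e_0,\ldots,e_i$ form the slope filtration. In particular $e_i$
is a basis of $H^i=U_i\cap\Fil^iH$, and $H=\bigoplus_iH^i$.
\end{theorem}

\begin{proof}
Take $x$ and $L$ as in Lemma \ref{lemflat} and write $\ep=xX$. For a matrix $Y$
put
$$
\Phi(Y)=P\sigma(Y)P^{-1}\,,\qquad\text{so that}\quad
\Phi(Y)_{ij}=p^{i-j}\sigma(Y_{ij}).
$$
The equation $F\ep=\ep P$ reads $X=L\Phi(X)$. Thus $\Phi(X)(0)$ has entries in
$W$, and so the invertible matrix $X(0)$ is lower triangular modulo $p$. The
leading minors of $X$ are therefore units of $R$. Gauss elimination over $R$
gives $XT=B$, with $T$ upper unitriangular and $B$ lower triangular. Then
\begin{equation}\label{eq:key}
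L\,\Phi(B)=X\,\Phi(T)=B\cdot T^{-1}\Phi(T).
\end{equation}
The first equality shows that $\Phi(T)$ has entries in $R$, which gives the claim
about $\tau_{ij}(0)$. The second shows that $B$ is the lower factor of $L\Phi(B)$.

Call a matrix \emph{integral to order $d$} if its reduction modulo $(t)^d$ has
entries in the subring $A/(t)^d$ of $K[[t]]/(t)^d$. The matrix $B$ is integral to
order $1$. Suppose it is integral to order $d$. As $B$ is lower triangular and
$\sigma$ multiplies degrees by $p$, the matrix $L\Phi(B)$ is integral to order
$pd$. Its leading minors are those of $B$, so their constant terms are units of
$W$. Hence its Gauss elimination modulo $(t)^{pd}$ can be done over $A/(t)^{pd}$.
By uniqueness, its lower factor $B$ is integral to order $pd$.

So $B$ is an invertible lower triangular matrix over $A$, and $e=\ep T=xB$ is an
adapted basis of $H$. Formulas (\ref{eq:matrices}) are (\ref{eq:flat}) written in
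this basis. They show that $U_i$ is a sub-$F$-crystal and that
$Fe_i\equiv p^ie_i\bmod U_{i-1}$. For $x=e$ the matrix $L=T^{-1}\Phi(T)$ is upper
unitriangular, so $U_i$ lifts $\Fil_iH_0$ by Lemma \ref{lemflat}(a).
\end{proof}

\section{Ordinary CY3-crystals and their prepotential}\label{seccy3}

\begin{definition}
Let $p>3$. An \emph{ordinary CY3 crystal} is a divisible ordinary Hodge
$F$-crystal $H$ of level $3$, with Hodge numbers $1,h,h,1$, together with a
non-degenerate (i.e. perfect) alternating form $\la\,,\,\ra:H\times H\to A$ such
that, for all $y,z\in H$ and all lifts $\psi$,
\begin{gather}
\label{eq:form}
d\la y,z\ra=\la\nabla y,z\ra+\la y,\nabla z\ra\,,\qquad
\la F_\psi y,F_\psi z\ra=p^3\psi(\la y,z\ra)\,,\\
\label{eq:riemann}
(\Fil^3H)^\perp=\Fil^1H\,,\qquad(\Fil^2H)^\perp=\Fil^2H .
\end{gather}
Its \emph{Kodaira-Spencer map} is the $A$-linear map
$\bigoplus_jA\frac{\partial}{\partial t_j}\to\mathrm{Hom}(H^3,H^2)$ induced by
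$\nabla$.
\end{definition}

We write $\om$ for the single vector $e_3$ (called $e_{2h+1}$ in \cite{S}) and
$\tau=(\tau_1,\ldots,\tau_h)^\star$ for the column $\tau_{23}$. The star denotes
transposition.

\begin{theorem}\label{thmcy3}
\textup{(\cite{S} Theorem 2.2)}
For an ordinary CY3 crystal, $\ep$ in Theorem \ref{thmstructure} can be chosen so
that $e$ has the Gram matrix
$$
J=\begin{pmatrix}0&0&0&-1\\0&0&I_h&0\\0&-I_h&0&0\\1&0&0&0\end{pmatrix}
$$
and so that, for some $Z\in R$,
\begin{equation}\label{eq:factor}
T=\begin{pmatrix}1&\tau^\star&0&0\\0&I_h&0&0\\0&0&I_h&\tau\\0&0&0&1\end{pmatrix}
\begin{pmatrix}1&0&-\tau_{13}^\star&Z\\0&I_h&\tau_{12}&\tau_{13}\\
0&0&I_h&0\\0&0&0&1\end{pmatrix}.
\end{equation}
If the Kodaira-Spencer map is bijective, then $n=h$, the matrix
$(\partial\tau_a/\partial t_j)$ is invertible over $A$, and with
$\partial_a=\partial/\partial\tau_a$ one has
\begin{equation}\label{eq:derivatives}
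\tau_{13}=-\tfrac12(\partial_1Z,\ldots,\partial_hZ)^\star\,,\qquad
\tau_{12}=-\tfrac12(\partial_a\partial_bZ)_{1\leq a,b\leq h}\,.
\end{equation}
\end{theorem}

\begin{proof}
Let $c$ be the pairing of a vector of $\ep_i$ with a vector of $\ep_j$. By
(\ref{eq:flat}) and (\ref{eq:form}), $c$ is constant and $p^{i+j}c=p^3\sigma(c)$.
So $c=0$ if $i+j\neq3$, and $c\in\ZZ_p$ if $i+j=3$. Since the form is perfect, we
can multiply $\ep_2$ and $\ep_3$ by invertible matrices over $\ZZ_p$ to give $\ep$
the Gram matrix $J$. This preserves (\ref{eq:flat}). The resulting basis
$e=\ep T$ also has Gram matrix $J$: the blocks with $i+j\leq3$ are unchanged
because $T$ is upper unitriangular, and the others vanish by (\ref{eq:riemann}).

Decompose each $y\in H_R$ as $y_-+y_+$, with $y_-$ in the span of $\ep_0,\ep_1$ and
$y_+$ in the span of $\ep_2,\ep_3$. Both spans are isotropic, and both are stable
under $\nabla$ and every $F_\psi$. We have
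$$
\om_+=\ep_3+\ep_2\tau\,,\qquad \om_-=\ep_1\tau_{13}+\ep_0\tau_{03}\,,
$$
and we define
\begin{equation}\label{eq:Z}
Z=\la\om_+,\om_-\ra .
\end{equation}
In the basis $\ep$ the equations $\la\om,e_1\ra=0$, $\la\om,e_2\ra=0$ and
(\ref{eq:Z}) read
$$
\tau_{01}=\tau^\star\,,\qquad
\tau_{02}=\tau^\star\tau_{12}-\tau_{13}^\star\,,\qquad
\tau_{03}=Z+\tau^\star\tau_{13}\,.
$$
This is (\ref{eq:factor}).

The derivatives of $\om$ lie in $\Fil^2H_R$, where the map $y\mapsto y_+$ is
injective. Since $\nabla\om_+=\ep_2\,d\tau$, it follows that
$\nabla\om=e_2\,d\tau$. So $(\partial\tau_a/\partial t_j)$ is the matrix of the
Kodaira-Spencer map, and comparison of the $\ep_1$-components gives
$d\tau_{13}=\tau_{12}\,d\tau$. Next, $\la\om,\nabla\om\ra=0$ by (\ref{eq:riemann}).
This says that $\la\om_+,\nabla\om_-\ra=\la\nabla\om_+,\om_-\ra$, and therefore
$$
dZ=2\la\nabla\om_+,\om_-\ra=-2\,\tau_{13}^\star\,d\tau .
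$$
The formulas for $dZ$ and $d\tau_{13}$ give (\ref{eq:derivatives}).
\end{proof}

\emph{From here on the Kodaira-Spencer map is assumed to be bijective.} Then $Z$
is a prepotential for the Yukawa coupling:

\begin{corollary}
\textup{(\cite{S} Corollary 2.3)}
With $\nabla_a=\nabla_{\partial_a}$ one has
$$
\la\om,\nabla_a\nabla_b\nabla_c\,\om\ra=-\tfrac12\,\partial_a\partial_b\partial_cZ .
$$
\end{corollary}

\begin{proof}
Differentiating $\la\om,\nabla_b\nabla_c\,\om\ra=0$ turns the left side into
$\la\nabla_b\nabla_c\,\om,\nabla_a\om\ra$. As $\nabla_b\nabla_c\,\om_+=0$, this equals
$\la\nabla_b\nabla_c\,\om_-,\nabla_a\om_+\ra$, which is the $a$-th entry of
$\partial_b\partial_c\tau_{13}$.
\end{proof}

\begin{theorem}\label{thmintegral}
\textup{(\cite{S} Theorem 2.4)}
The canonical coordinates $q_a=\exp(\tau_a)$ lie in $A$ and satisfy
$q_a(0)\in1+pW$. The elements $p,q_1-1,\ldots,q_h-1$ form a regular system of
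parameters, so that $A=W[[q_1-1,\ldots,q_h-1]]$. If $\vf$ is the lift of Frobenius
with $\vf(q_a)=q_a^p$ for all $a$, then
$$
\la\om,F_\vf\om\ra=\vf(Z)-p^3Z\qquad\text{and}\qquad p^{-3}\vf(Z)-Z\in A .
$$
\end{theorem}

\begin{proof}
From $e_0=\ep_0$ and $e_1=\ep_1+\ep_0\tau^\star$ we get
$Fe_1-pe_1=e_0\,(\sigma(\tau)-p\tau)^\star$. So $\sigma(\tau_a)-p\tau_a\in pA$ by
divisibility. Since $\tau_a(0)\in pW$ and $p$ is odd, $q=q_a$ is a well defined
element of $K[[t]]$ with
$$
q(0)\in1+pW\,,\qquad \sigma(q)=u\,q^p\quad\text{for some }u\in1+pA .
$$
Now we repeat the argument of Dieudonn\'e and Dwork. For $d\geq1$ let $g$ be the
part of $q$ of degree $<d$, let $r$ be the part of degree $d$, and suppose that
$g\in A$. In degree $d$ the last equation says that $p\,u(0)q(0)^{p-1}r$ is the
degree $d$ part of $\sigma(g)-ug^p$, an element of $pA$. Hence $r\in A$, and by
induction $q\in A$.

Modulo $p$ the series $q_a-1$ have no constant terms. Their linear terms are
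independent, because $dq_a=q_a\,d\tau_a$ and $(\partial\tau_a/\partial t_j)$ is
invertible over $A$. Together with $p$ they are thus a regular system of
parameters, and $\vf$ is defined.

The logarithmic series for $\tau_a=\log q_a$ converges in $R[1/p]$, since
$(q_a-1)^p\in pR$. So $\vf(\tau)=p\tau$, and
$$
F_\vf\om_+=p^3\ep_3+p^2\ep_2\,\vf(\tau)=p^3\om_+ .
$$
By isotropy and (\ref{eq:form}) we conclude that
\begin{align*}
\la\om,F_\vf\om\ra&=\la\om_+,F_\vf\om_-\ra+\la\om_-,F_\vf\om_+\ra\\
&=p^{-3}\la F_\vf\om_+,F_\vf\om_-\ra-p^3\la\om_+,\om_-\ra\;=\;\vf(Z)-p^3Z .
\end{align*}
The left side lies in $p^3A$, because $\om\in\Fil^3H$ and $H$ is divisible.
\end{proof}

\end{document}
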